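# The index formula for the curvature of a graded $d$-contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that the curvature invariant of a pure graded $d$-contraction of finite rank is, up to sign, the index of its Dirac operator, whether or not that operator is known to be Fredholm. We give a short proof that starts from the definitions and counts the dimensions of the homogeneous subspaces in two ways. One count tends to the curvature and the other to the index. The proof uses no dilation theory, boundary values of multipliers, or free resolutions.

## Introduction

The main result of [2], Theorem B, expresses the curvature invariant $K(\bar T)$ of a pure graded $d$-contraction of finite rank as the index of a Dirac operator. We prove it by showing that, if $H_n$ is the space of vectors of degree $n$, then both $K(\bar T)$ and $(-1)^d$ times the index are equal to
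$$
\lim_{n\to\infty}\ \dim H_n\Big/\binom{n+d-1}{d-1}.
$$
Beyond basic operator theory, we use only Hilbert's basis theorem and the integrals of monomials over the sphere. The proof is in section 3. Section 2, which is not needed for it, gives a brief proof of the other theorem of [2], the classification of abstract Dirac operators. We keep the lettering of [2].

The proof of Theorem B in [2] rests on the Gauss–Bonnet–Chern formula of [1]. That formula is obtained from dilation theory, boundary values of multipliers, a trace class "curvature operator" and two asymptotic formulas. It is then connected with the index by the syzygy theorem and long exact sequences. Later work identifies the curvature without assuming a grading: Greene, Richter and Sundberg [8] do so by means of inner multipliers, Fang [5], [6] by Hilbert polynomials and Samuel multiplicity, and Gleason, Richter and Sundberg [7] by the index off the essential spectrum. See [3], [12] for other Nevanlinna–Pick kernels. These results are wider in scope, and they depend on the functional model of $\bar T$ and its multiplier theory.

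The closest antecedent of our argument is Parrott's formula for the curvature of a single contraction [9, Theorem 2], which exploits the fact that $\|T^p\xi\|$ decreases with $p$. We apply his observation to each contraction $\bar\zeta_1T_1+\dots+\bar\zeta_dT_d$, $|\zeta|=1$, and note that averaging over $\zeta$ computes $\dim H_n$ exactly. This gives Lemma 1, a graded form of the asymptotic trace formula of [1], in a few lines, and it replaces all of the analysis described above. The algebraic ideas are classical. Lemma 2 adapts the usual proof that Koszul homology is finite dimensional [4, Chapter 17], and the final count is the relation between Koszul complexes and multiplicities [11, Chapter IV]. A splitting into finite dimensional pieces is also used in [2].

## 1. Preliminaries: curvature and Dirac operators

Let $\bar T=(T_1,\dots,T_d)$ be commuting bounded operators on a Hilbert space $H$, and put $\phi(X)=\sum_kT_kXT_k^*$. One calls $\bar T$ a *$d$-contraction* if $\phi(\mathbf 1)\le\mathbf 1$. A $d$-contraction has *finite rank* if $\Delta=(\mathbf 1-\phi(\mathbf 1))^{1/2}$ does, and it is *pure* if $\phi^n(\mathbf 1)\to0$ strongly. It is *graded* if $U_\lambda T_kU_\lambda^*=\lambda T_k$ for some strongly continuous unitary representation $U$ of the circle. In that case the spectral subspaces of $U$ satisfy
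$$
H=\bigoplus_{n\in\mathbb Z}H_n,\qquad T_kH_n\subseteq H_{n+1},\qquad T_k^*H_n\subseteq H_{n-1}.
$$

For a $d$-contraction, the operator $T(z)=\bar z_1T_1+\dots+\bar z_dT_d$ has norm at most $|z|$. When the rank is finite, the *curvature invariant* is defined in [1] by
$$
F(z)=\Delta(\mathbf 1-T(z)^*)^{-1}(\mathbf 1-T(z))^{-1}\Delta,\qquad |z|<1,
$$
$$
K_0(\zeta)=\lim_{r\uparrow1}(1-r^2)\operatorname{trace}F(r\zeta),\qquad K(\bar T)=\int K_0\,d\sigma,
$$
where $\sigma$ is normalized surface measure on the unit sphere of $\mathbb C^d$. In the graded case, the existence of the limit will come out of the proof.

Let $q_p=\binom{p+d-1}{d-1}$ for $p\ge0$. Then
$$
\sum_{p\ge0}q_pt^p=(1-t)^{-d},\qquad \lim_{n\to\infty}\frac{q_{n-m}}{q_n}=1\quad\text{for each }m\in\mathbb Z. \tag{1.1}
$$
The monomials $\zeta^\alpha$ are orthogonal in $L^2(\sigma)$, and $\int|\zeta^\alpha|^2d\sigma=\alpha!/(p!\,q_p)$ when $|\alpha|=p$ [10, 1.4.8 and 1.4.9]. Write $\xi\xi^*$ for the operator $\eta\mapsto\langle\eta,\xi\rangle\xi$. The multinomial theorem gives
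$$
T(\zeta)^p\xi=\sum_{|\alpha|=p}\frac{p!}{\alpha!}\,\bar\zeta^\alpha T^\alpha\xi,\qquad
\phi^p(\xi\xi^*)=\sum_{|\alpha|=p}\frac{p!}{\alpha!}\,(T^\alpha\xi)(T^\alpha\xi)^*, \tag{1.2}
$$
and therefore
$$
\operatorname{trace}\phi^p(\xi\xi^*)=\sum_{|\alpha|=p}\frac{p!}{\alpha!}\|T^\alpha\xi\|^2=q_p\int\|T(\zeta)^p\xi\|^2\,d\sigma(\zeta). \tag{1.3}
$$

Next, let $\Lambda=\Lambda^0\oplus\dots\oplus\Lambda^d$ be the exterior algebra of $\mathbb C^d$, and let $c_k$ be exterior multiplication by the basis vector $e_k$. These operators satisfy the anticommutation relations $c_jc_k+c_kc_j=0$ and $c_j^*c_k+c_kc_j^*=\delta_{jk}\mathbf 1$. On $H\otimes\Lambda$ put
$$
C_k=\mathbf 1\otimes c_k,\qquad B=\sum_kT_k\otimes c_k,\qquad D=B+B^*. \tag{1.4}
$$
The operator $D$ is the *Dirac operator* of $\bar T$. Commutativity of $\bar T$ and the anticommutation relations give
$$
B^2=0,\qquad C_kB+BC_k=0,\qquad C_k^*B+BC_k^*=T_k\otimes\mathbf 1. \tag{1.5}
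$$
Thus $D^2=B^*B+BB^*$, and $\ker D=\ker B\cap\ker B^*$. The restriction of $D$ to the even forms, regarded as a map into the odd forms, is denoted $D_+$. Its adjoint is the restriction of $D$ to the odd forms, so $\ker D=\ker D_+\oplus\ker D_+^*$. One calls $\bar T$ *Fredholm* if $D$ is a Fredholm operator.

## 2. Abstract Dirac operators and commuting $d$-tuples

A *Clifford structure* is a real-linear map $R$ from $\mathbb C^d$ to the self-adjoint operators on a Hilbert space, with $R(z)^2=|z|^2\mathbf 1$. Equivalently, $R(z)=\sum_k(z_kC_k+\bar z_kC_k^*)$, where the $C_k$ satisfy the anticommutation relations. By the Jordan–Wigner theorem, every representation of these relations is a multiple of the irreducible one on $\Lambda$. So we may take the space to be $H\otimes\Lambda$, with $C_k=\mathbf 1\otimes c_k$. The commutant of the range of $R$ is then $\mathcal B(H)\otimes\mathbf 1$, and the number operator $N=\sum_kC_kC_k^*$ is multiplication by $p$ on $H\otimes\Lambda^p$.

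In these terms, an *abstract Dirac operator* in the sense of [2] is a pair $(D,R)$, with $D$ bounded and self-adjoint, such that

- (D1) $D$ anticommutes with $(-1)^N$;
- (D2) $D^2$ commutes with $N$;
- (D3) $R(z)D+DR(z)\in\mathcal B(H)\otimes\mathbf 1$ for all $z$.

An isomorphism is a unitary that intertwines both members of the pair. By (1.5), the Dirac operator of a commuting $d$-tuple satisfies these axioms, with
$$
C_k^*D+DC_k^*=T_k\otimes\mathbf 1. \tag{2.1}
$$

**Theorem A** (Arveson). *The construction (1.4) induces a bijection from unitary equivalence classes of commuting $d$-tuples onto isomorphism classes of abstract Dirac operators.*

*Proof.* Given $(D,R)$, we follow [2] in using (D3) to define $T_k$ by (2.1), and we put $B=\sum_kT_k\otimes c_k$. Then
$$
ND-DN=\sum_k\big(C_k(C_k^*D+DC_k^*)-(C_kD+DC_k)C_k^*\big)=B-B^*.
$$
Since $B$ raises the degree of forms by one, $B+B^*$ has the same commutator with $N$. Hence $D-B-B^*$ commutes with $(-1)^N$. By (D1) it also anticommutes with $(-1)^N$, so $D=B+B^*$. For $\xi\in H$, the component of $D^2(\xi\otimes1)$ in $H\otimes\Lambda^2$ is
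$$
\sum_{j<k}(T_jT_k-T_kT_j)\xi\otimes(e_j\wedge e_k).
$$
It vanishes by (D2), so the $T_k$ commute.

Finally, the unitaries $H\otimes\Lambda\to H'\otimes\Lambda$ that intertwine the Clifford structures are those of the form $W\otimes\mathbf 1$. By (1.4) and (2.1), such a unitary intertwines $D$ and $D'$ exactly when $WT_k=T_k'W$ for all $k$. ∎

## 3. Curvature and index: graded case

**Theorem B** (Arveson). *If $D$ is the Dirac operator of a pure graded $d$-contraction $\bar T$ of finite rank, then $D_+$ and $D_+^*$ have finite dimensional kernels, and*
$$
(-1)^dK(\bar T)=\dim\ker D_+-\dim\ker D_+^*.
$$

*Remark.* Neither the statement nor the proof requires $D$ to have closed range. When it does, one obtains the stability result of [2].

**Corollary.** *Let $\bar T$ and $\bar T'$ be pure graded $d$-contractions of finite rank, with $\bar T$ Fredholm. If there is a unitary $W$ for which every $WT_kW^*-T_k'$ is compact, then $K(\bar T)=K(\bar T')$.*

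*Proof of Corollary.* Conjugation by $W\otimes\mathbf 1$ carries $D_+$ to a compact perturbation of $D_+'$. Both operators are therefore Fredholm with the same index, and Theorem B applies. ∎

From now on $\bar T$ is as in Theorem B. We begin with a formula for the projection $E_n$ onto $H_n$. The positive finite rank operator $\Delta^2$ leaves every $H_n$ invariant, so diagonalizing it gives
$$
\Delta^2=\xi_1\xi_1^*+\dots+\xi_s\xi_s^*,\qquad \xi_j\in H_{m_j}.
$$
The series $\sum_{p\ge0}\phi^p(\Delta^2)$ has partial sums $\mathbf 1-\phi^n(\mathbf 1)$, so by purity it converges strongly to $\mathbf 1$. By (1.2), the operator $\phi^p(\xi_j\xi_j^*)$ is supported on $H_{m_j+p}$. Collecting the terms supported on $H_n$, we obtain
$$
E_n=\sum_{j:\ m_j\le n}\phi^{\,n-m_j}(\xi_j\xi_j^*). \tag{3.1}
$$
In particular, $H_n$ is spanned by the finitely many vectors $T^\alpha\xi_j$ with $|\alpha|+m_j=n$, and it is zero for all sufficiently negative $n$.

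**Lemma 1.** $\displaystyle K(\bar T)=\lim_{n\to\infty}\frac{\dim H_n}{q_n}$.

*Proof.* Let $|\zeta|=1$. Since $T(\zeta)$ is a contraction, $\|T(\zeta)^p\xi_j\|^2$ decreases to a limit $f_j(\zeta)$ as $p\to\infty$. For fixed $j$ the vectors $T(\zeta)^p\xi_j$ have different degrees, so they are orthogonal. Hence
$$
\operatorname{trace}F(r\zeta)=\sum_j\|(\mathbf 1-rT(\zeta))^{-1}\xi_j\|^2=\sum_j\sum_{p\ge0}r^{2p}\|T(\zeta)^p\xi_j\|^2 .
$$
Multiply by $1-r^2$ and let $r\uparrow1$. The Abel means of a convergent sequence tend to its limit, so $K_0(\zeta)=\sum_jf_j(\zeta)$ for every $\zeta$.

On the other hand, taking the trace of (3.1) and using (1.3), we have for large $n$
$$
\frac{\dim H_n}{q_n}=\sum_j\frac{q_{n-m_j}}{q_n}\int\|T(\zeta)^{n-m_j}\xi_j\|^2\,d\sigma(\zeta).
$$
By (1.1) and bounded convergence, this tends to $\sum_j\int f_j\,d\sigma=K(\bar T)$. ∎

We turn to the Dirac operator. The space $H\otimes\Lambda$ is the orthogonal sum of the finite dimensional subspaces
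$$
L_n=\bigoplus_{k=0}^dH_{n-k}\otimes\Lambda^{d-k},\qquad n\in\mathbb Z.
$$
The operator $B$ raises the degree in each tensor factor by one, so it leaves every $L_n$ invariant. Thus the $L_n$ reduce $B$ and $D$, and $\ker D=\bigoplus_n(\ker D\cap L_n)$.

We use Hilbert's basis theorem in the following form [4, §1.4]: every submodule of a finitely generated $\mathbb C[z_1,\dots,z_d]$-module is finitely generated.

**Lemma 2.** *The kernel of $D$ is finite dimensional.*

*Proof.* Let $V$ be the linear span of the spaces $\ker D\cap L_n$. It is dense in $\ker D$, so it suffices to show that $\dim V<\infty$.

Let a polynomial $g$ act on $H\otimes\Lambda$ as $g(\bar T)\otimes\mathbf 1$. By (3.1), $V$ lies in the module generated by the finite dimensional space $\operatorname{span}\{\xi_1,\dots,\xi_s\}\otimes\Lambda$. By the basis theorem, the submodule generated by $V$ is generated by finitely many vectors $\eta_1,\dots,\eta_l$, which can be chosen in $V$. Since $B\eta_i=0$, (1.5) gives $z_k\cdot\eta_i=BC_k^*\eta_i$. As $B$ commutes with the action of polynomials, it follows that
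$$
g\cdot\eta_i-g(0)\eta_i\in\operatorname{ran}B\qquad\text{for every polynomial }g.
$$
Now write any $\eta\in V$ as $\sum_ig_i\cdot\eta_i$. The vector $\eta-\sum_ig_i(0)\eta_i$ lies both in $\operatorname{ran}B$ and in $V\subseteq\ker B^*$, so it is zero. Hence $\eta_1,\dots,\eta_l$ span $V$. ∎

*Proof of Theorem B.* Lemma 2 gives the first assertion. It also shows that only finitely many of the integers
$$
a_n=\dim(\ker D_+\cap L_n)-\dim(\ker D_+^*\cap L_n)
$$
are nonzero. Their sum is $\dim\ker D_+-\dim\ker D_+^*$.

Now $a_n$ is the index of a linear map from the even part of $L_n$ to its odd part. It is therefore the difference of their dimensions:
$$
a_n=\sum_{k=0}^d(-1)^{d-k}\binom dk\dim H_{n-k}.
$$
In terms of formal Laurent series with finitely many negative powers, this says that
$$
\sum_na_nt^n=(-1)^d(1-t)^d\sum_n(\dim H_n)\,t^n .
$$
Multiplying by $(1-t)^{-d}$ and comparing coefficients, we get
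$$
(-1)^d\,\frac{\dim H_n}{q_n}=\sum_{m\le n}a_m\frac{q_{n-m}}{q_n}.
$$
As $n\to\infty$, the left side tends to $(-1)^dK(\bar T)$ by Lemma 1, and the right side tends to $\sum_ma_m$ by (1.1). ∎

*Concluding remarks and examples.* For the $d$-shift, $H_n$ is the space of homogeneous polynomials of degree $n$, which has dimension $q_n$. The curvature is thus $1$ and the index is $(-1)^d$. If we pass to the quotient by the closure of a homogeneous ideal containing a nonzero form of degree $m$, then $\dim H_n\le q_n-q_{n-m}$ for $n\ge m$, and both invariants vanish.

The Gauss–Bonnet–Chern formula of [1], which was the input to the original proof, also follows from Lemma 1. Take a finite graded free resolution of the algebraic module $\sum_nH_n$. For large $n$, a free summand with one generator of degree $m$ contributes $\pm q_{n-m}$ to $\dim H_n$. So $\dim H_n/q_n$ tends to the alternating sum of the ranks, which is the Euler characteristic.

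The grading is essential to (3.1) and to the decomposition into the spaces $L_n$. We make no claim about ungraded $d$-contractions, for which see [6], [7], [8].

## References

1. W. Arveson, *The curvature invariant of a Hilbert module over $\mathbb C[z_1,\dots,z_d]$*, J. Reine Angew. Math. **522** (2000), 173–236; arXiv:math/9808100.
2. W. Arveson, *The Dirac operator of a commuting $d$-tuple*, J. Funct. Anal. **189** (2002), 53–79; arXiv:math/0005285.
3. T. Bhattacharyya and A. Jindal, *Complete Nevanlinna–Pick kernels and the curvature invariant*, arXiv:2401.15591.
4. D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
5. X. Fang, *Hilbert polynomials and Arveson's curvature invariant*, J. Funct. Anal. **198** (2003), 445–464.
6. X. Fang, *The Fredholm index of a pair of commuting operators*, arXiv:math/0508061.
7. J. Gleason, S. Richter and C. Sundberg, *On the index of invariant subspaces in spaces of analytic functions of several complex variables*, J. Reine Angew. Math. **587** (2005), 49–76.
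8. D. Greene, S. Richter and C. Sundberg, *The structure of inner multipliers on spaces with complete Nevanlinna Pick kernels*, J. Funct. Anal. **194** (2002), 311–331.
9. S. Parrott, *The curvature of a single contraction operator on a Hilbert space*, arXiv:math/0006224.
10. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
11. J.-P. Serre, *Local Algebra*, Springer, 2000.
12. P. Wang, R. Zhang and Z. Zhu, *Arveson's Gauss–Bonnet–Chern formula for Hilbert modules in the multiplier-algebra framework*, arXiv:2606.04398.
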